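\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\title{Super-rigidity of singular double spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem that, for $n\ge 4$, a double cover of $\mathbb{P}^{n}$ is birationally super-rigid if its branch divisor has degree $2n$ and only ordinary singular points of multiplicity at most $2(n-2)$. The proof rests on one multiplicity estimate, applied both to the variety and to its weighted tangent cones.
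\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

Holomorphic forms do not distinguish a complex Fano variety from projective space, so a proof of non-rationality needs a finer tool. Iskovskikh and Manin \cite{IsMa71} found one in the singularities of the linear systems that define birational maps. When their method applies, it often yields the following property, which is much stronger than non-rationality.

\begin{definition}
\label{definition:super-rigidity}
Let $W$ be a Fano variety with terminal $\mathbb{Q}$-factorial singularities and Picard group $\mathbb{Z}$. It is \emph{birationally super-rigid} if every birational map from $W$ to a variety with these same properties is an isomorphism, and no birational model of $W$ is fibred over a positive-dimensional base with general fibre of Kodaira dimension $-\infty$.
\end{definition}

Fix a hypersurface $F\subset\mathbb{P}^{n}$ of degree $2n$ with isolated singularities, and denote by $\pi:X\to\mathbb{P}^{n}$ the double cover with branch divisor $F$. A singular point of $F$ is \emph{ordinary} if its projectivized tangent cone is smooth.

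\begin{remark}
\label{remark:history}
For smooth $F$ and $n\ge 3$, the super-rigidity of $X$ is due to Iskovskikh \cite{Is80} and Pukhlikov \cite{Pu88}. Pukhlikov \cite{Pu97} also treated branch divisors with one ordinary singular point of even multiplicity at most $2(n-2)$.
\end{remark}

Our aim is a simpler proof of the general statement, which is due to Cheltsov \cite{Ch08}.

\begin{theorem}
\label{theorem:main}
If $n\ge 4$ and all singular points of $F$ are ordinary of multiplicity at most $2(n-2)$, then $X$ is birationally super-rigid.
\end{theorem}

One has to exclude all non-canonical centres of movable linear systems on $X$. In \cite{Ch08} (we refer to the arXiv version) the singular points fall into three cases. Nodes are excluded by a theorem of Corti. The other points of even multiplicity and the points of odd multiplicity each need their own global statement about the exceptional divisor of a weighted blow up. These two statements are proved with Shokurov's vanishing theorem, an analysis of lines, and Pukhlikov's cone construction. The remaining centres require the $4n^{2}$-inequality and a separate study of codimension two.

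We replace all of this by three steps.
\begin{enumerate}
\item On a cone $y^{2}=h(x)$, the multiplicity of a homogeneous function exceeds its weight only on a very small set (Proposition~\ref{proposition:cone}). For the cone over $X$, this rules out all centres of dimension at least two.
\item For the weighted tangent cone at a singular point of $X$, the set consists of finitely many rays, and \emph{a general hyperplane through the point misses them}. On this hyperplane section only a Jacobian remains to be computed. The computation is the same for all multiplicities and gives exactly the bound $2(n-2)$ (Lemma~\ref{lemma:singular}).
\item Curves and smooth points are excluded by one blow up of a surface (Lemma~\ref{lemma:smooth}).
\end{enumerate}
Beyond elementary facts we use the Noether--Fano inequality, inversion of adjunction, and a factoriality theorem of Grothendieck. The first two are also used in \cite{Ch08}, and the third takes the place of the Grothendieck--Lefschetz theorem used there.

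\begin{remark}
\label{remark:credit}
Several ideas are borrowed. Testing a divisor on lines tangent to the branch locus is a known device, used in \cite{Ch08}. Proposition~\ref{proposition:cone} is an analogue of Pukhlikov's bound for hypersurfaces \cite[Proposition~5]{Pu02}; for related arguments on smooth double spaces and weighted complete intersections, see \cite[\S 3.2]{CPW14} and \cite[\S 3]{Zh19}. Cutting by general hyperplanes through a point and then inverting adjunction goes back to \cite{Co00} and \cite{Pu02}. It is applied to singular points in \cite{dF12}, \cite{Pu16} and \cite{LZ18}, though not in a form that gives Theorem~\ref{theorem:main}: over a point of $F$ of multiplicity at least three, the usual tangent cone of $X$ is a double hyperplane. The passage to lowest weight terms is modelled on \cite[\S 8]{Ko97}. The use of two infinitely near points in Lemma~\ref{lemma:smooth} comes from \cite[Corollary~3.5]{Co00} and \cite[Proposition~3]{Pu05}. Our contribution is the combination in steps (1) and (2).
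\end{remark}

\section{Preliminary results.}
\label{section:preliminaries}

We work over $\mathbb{C}$ and follow the terminology of \cite{KM98}. The discrepancy of a prime divisor $E$ over $W$ with respect to a pair $(W,B)$ is $a(E,W,B)$. A pair is klt if all its discrepancies exceed $-1$; here $B$ may have negative coefficients.

\begin{theorem}[Noether--Fano inequality]
\label{theorem:Noether-Fano}
Let $W$ be a terminal Fano variety whose class group is generated by the Cartier divisor $K_{W}$. If $W$ is not birationally super-rigid, then there are an integer $d\ge 1$, a linear system $\mathcal{M}\subset|-dK_{W}|$ without fixed components, and an exceptional divisor $E$ over $W$ such that $\ord_{E}(D)>d\,a(E,W,0)$ for all $D\in\mathcal{M}$.
\end{theorem}

\begin{proof}
For maps to Mori fibre spaces, which include the Fano varieties of Definition~\ref{definition:super-rigidity}, see \cite{Co95} or \cite[Theorem~1.4.1]{Ch05}. Suppose that a resolution $U\to W$ carries a fibration, and let $\mathcal{M}\subset|-dK_W|$ be the image of the pull-back $\mathcal{M}_{U}$ of a very ample system on the base. If there is no $E$ as above, then $K_{U}+\frac{1}{d}\mathcal{M}_{U}$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. Its restriction to a general fibre is the canonical class, so the fibre has non-negative Kodaira dimension.
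\end{proof}

\begin{theorem}[Inversion of adjunction]
\label{theorem:adjunction}
Let $W$ be a normal variety with $K_{W}$ Cartier, $Y\subset W$ a normal Cartier divisor, and $B$ an effective $\mathbb{Q}$-Cartier $\mathbb{Q}$-divisor having no common component with $Y$. Suppose that $(Y,B|_{Y})$ is klt. Then
\begin{enumerate}
\item[(a)] $(W,\kappa Y+B)$ is klt near $Y$ for every rational $\kappa<1$;
\item[(b)] $a(E,W,B)>0$ for every exceptional $E$ whose centre lies in $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem~5.50]{KM98} the pair $(W,Y+B)$ is purely log terminal near $Y$. This gives (a), and also (b), because there $\ord_{E}(Y)\ge 1$.
\end{proof}

\begin{theorem}[Grothendieck]
\label{theorem:Grothendieck}
A Noetherian local complete intersection ring that is regular in codimension at most three is factorial.
\end{theorem}

\begin{proof}
See \cite[Exp.~XI, Corollaire~3.14]{Gr68}.
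\end{proof}

\begin{lemma}
\label{lemma:standard}
Let $B$ be an effective $\mathbb{Q}$-divisor on a smooth variety $W$.
\begin{enumerate}
\item[(a)] If $\mult_{p}(B)<1$, then $(W,B)$ is klt and canonical near $p$.
\item[(b)] If $(W,B)$ is klt and $Y$ is a general member of a linear system without base points, then $Y$ is smooth and $(Y,B|_{Y})$ is klt.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) see \cite[3.14.1]{Ko97}. Part (b) is Bertini's theorem on a log resolution; see \cite[Lemma~5.17]{KM98}.
\end{proof}

We now prove the estimate on which everything else depends.

\begin{proposition}
\label{proposition:cone}
Let $h(x_{1},\ldots,x_{k})$ be a form of degree $m\ge 2$, and let $C\subset\mathbb{C}^{k+1}$ be the hypersurface $y^{2}=h$. Grade its coordinate ring $R$ by giving each $x_{i}$ weight $1$ and $y$ weight $m/2$. Suppose that $\dim\Sing(C)\le k-4$.
\begin{enumerate}
\item[(a)] The ring $R$ is a normal domain, and its homogeneous prime ideals of height one are principal.
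\item[(b)] For a non-zero homogeneous $g\in R$ of weight $e$, let $\Sigma(g)$ be the union of $\Sing(C)$ and the set of smooth points $p\in C$ with $\mult_{p}(g)>e$. Then
$$
\dim\Sigma(g)\le\dim\Sing(C)+1.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The cone $C$ is connected, and it is normal by Serre's criterion. A homogeneous prime of height one is principal at the origin by Theorem~\ref{theorem:Grothendieck}, hence principal by the graded Nakayama lemma. This proves (a).

By (a), a non-constant $g$ is a product of homogeneous prime elements. Weight and multiplicity are additive, so in (b) we may assume that $g$ is prime. The set $\Sigma(g)$ is closed and invariant under the action $(x,y)\mapsto(\lambda^{2}x,\lambda^{m}y)$ of $\mathbb{C}^{*}$, so all its components contain the origin. It is therefore enough to find $q\in R$ that vanishes at the origin and satisfies
$$
\Sigma(g)\cap\{q=0\}\subset\Sing(C).
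$$

If $g$ is a linear form in the $x_{i}$, say $g=x_{1}$, take $q=\partial h/\partial x_{1}$. Indeed, at a smooth point of $C$ where $x_{1}$ has multiplicity greater than $1$, the differential $2y\,dy-dh$ is a non-zero multiple of $dx_{1}$, so that $q\ne 0$.

Otherwise take $q=y$. Let $p=(\xi,0)$ be a smooth point of $C$, and put $\nu=\mult_{p}(g)$. We must show that $\nu\le e$. The linear form $\ell=dh_{\xi}$ is non-zero, and $\ell(\xi)=mh(\xi)=0$. It has the least positive weight, so it is prime in $R$. It divides neither $g(x,y)$ nor $g(x,-y)$, hence it does not divide
$$
N=g(x,y)\,g(x,-y),
$$
which is a form of degree $2e$ in $x$ alone. So there is a line $x=\xi+\tau w$ in the hyperplane $\ell=0$ on which $N$ is a non-zero polynomial in $\tau$ of degree at most $2e$. On this line $h=O(\tau^{2})$. Thus both points of $C$ above $\xi+\tau w$ lie at distance $O(|\tau|)$ from $p$, which gives $N=O(|\tau|^{2\nu})$. Hence $2\nu\le 2e$.
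\end{proof}

\section{The proof of Theorem~\ref{theorem:main}.}
\label{section:proof}

Assume the hypotheses of Theorem~\ref{theorem:main}. Let $f$ be an equation of $F$, so that $X$ is the hypersurface $y^{2}=f$ in $\mathbb{P}(1^{n+1},n)$. Let $H$ be the pull-back of a hyperplane. Then $H$ is ample and $-K_{X}\sim H$. Every member of $|dH|$ has an equation $\alpha+y\beta=0$, where $\alpha$ and $\beta$ are forms in $x_{0},\ldots,x_{n}$ of degrees $d$ and $d-n$, with $\beta=0$ if $d<n$.

\begin{lemma}
\label{lemma:global}
One has $\mathrm{Cl}(X)=\mathrm{Pic}(X)=\mathbb{Z}H$. For every $D\in|dH|$ there is a closed subset $\Gamma\subset X$ of dimension at most one such that $X$ is smooth and $\mult_{p}(D)\le d$ at every point $p\notin\Gamma$.
\end{lemma}

\begin{proof}
The affine cone $y^{2}=f$ has dimension $n+1\ge 5$, and its singular locus has dimension at most one. Away from the origin it is a locally trivial $\mathbb{C}^{*}$-bundle over $X$. Both claims now follow from Proposition~\ref{proposition:cone}.
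\end{proof}

\begin{lemma}
\label{lemma:singular}
Let $P$ be a singular point of $X$, let $D\in|dH|$, and let $c$ be a rational number with $0<c<1/d$. Then every divisor over $X$ with centre $P$ has positive discrepancy with respect to $(X,cD)$.
\end{lemma}

\begin{proof}
Take affine coordinates $x_{1},\ldots,x_{n}$ with origin $\pi(P)$. In this chart $X$ is given by $y^{2}=f(x_{1},\ldots,x_{n})$, and the lowest homogeneous part $h$ of $f$ has degree $m$ with $2\le m\le 2n-4$. Since $\pi(P)$ is ordinary, the $n$-dimensional cone $C=\{y^{2}=h\}$ is singular only at the origin.

Let $g=\alpha+y\beta$ be the equation of $D$ in the chart, so that $\deg\alpha\le d$ and $\deg\beta\le d-n$. Give each $x_{i}$ weight $1$ and $y$ weight $m/2$. Let $g_{0}$ be the part of $g$ of lowest weight, and let $e$ be this weight. Then $e\le d$, because $m/2\le n$. Also $g_{0}$ is non-zero on $C$, because it has degree at most one in $y$. By Proposition~\ref{proposition:cone}, the set $\Sigma(g_{0})$ consists of the origin and finitely many $\mathbb{C}^{*}$-orbits, on which $x\ne 0$. Outside this set the pair $(C,c\operatorname{div}(g_{0}))$ is klt by Lemma~\ref{lemma:standard}(a), since $ce<1$.

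\emph{The hyperplane section.} Choose the coordinate $x_{n}$ to be a general linear form. Then
\begin{equation}
\label{equation:miss}
\Sigma(g_{0})\cap\{x_{n}=0\}=\{0\}.
\end{equation}
The divisor $Y=\{x_{n}=0\}\subset X$ is smooth outside $P$, hence normal. It meets the set $\Gamma$ of Lemma~\ref{lemma:global} in finitely many points, and away from them $(Y,cD|_{Y})$ is klt by Lemma~\ref{lemma:standard}. By Theorem~\ref{theorem:adjunction}(b), applied near $P$, it is enough to show that
$$
a(E,Y,cD|_{Y})>-1
$$
for every divisor $E$ over $Y$ with centre $P$.

Fix such an $E$, and then choose the coordinate $x_{1}$ to be general as well. Then $0<\ord_{E}(x_{1})\le\ord_{E}(x_{i})$ for $2\le i\le n-1$. Put
$$
G=C\cap\{x_{n}=0\}\cap\{x_{1}=1\}.
$$
Linear forms in $x$ have no common zero on $C\setminus\{0\}$, and $x_{1}=1$ is a general affine hyperplane in $\mathbb{C}^{n}$. So \eqref{equation:miss} and two applications of Lemma~\ref{lemma:standard}(b) show that $G$ is smooth and $(G,c\operatorname{div}(g_{0}|_{G}))$ is klt.

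\emph{The Jacobian.} The substitution
$$
x_{1}=t^{2},\qquad x_{i}=t^{2}u_{i}\quad(2\le i\le n-1),\qquad y=t^{m}z
$$
defines a morphism $\phi:V\to Y$ from the affine hypersurface
$$
V=\bigl\{z^{2}=t^{-2m}f(t^{2},t^{2}u_{2},\ldots,t^{2}u_{n-1},0)\bigr\},
$$
whose equation is polynomial. The divisor $t=0$ on $V$ is $z^{2}=h(1,u_{2},\ldots,u_{n-1},0)$, which is $G$. Its complement is the \'etale double cover $t=\sqrt{x_{1}}$ of the part $x_{1}\ne 0$ of the chart of $Y$. This cover is irreducible, because the zero divisor of $x_{1}$ on $Y$ is reduced. Thus $V$ is a smooth variety.

We have $\phi^{*}g=t^{2e}\tilde{g}$, where $\tilde{g}$ is regular and $\tilde{g}|_{G}=g_{0}|_{G}$. Moreover,
$$
\phi^{*}\,\frac{dx_{1}\wedge\cdots\wedge dx_{n-1}}{y}
=2\,t^{2n-3-m}\;\frac{dt\wedge du_{2}\wedge\cdots\wedge du_{n-1}}{z},
$$
and the two fractions generate the canonical sheaves of the chart of $Y$ and of $V$. Hence $\phi^{*}(K_{Y}+cD|_{Y})=K_{V}+B$, where $B=\kappa G+c\operatorname{div}(\tilde{g})$ and
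$$
\kappa=2ce-(2n-3-m)<2-1=1,
$$
because $ce<1$ and $m\le 2n-4$. By Theorem~\ref{theorem:adjunction}(a), the pair $(V,B)$ is klt near $G$.

Take a model of $Y$ containing $E$ and normalize it in $\mathbb{C}(V)$. Let $E'$ be a prime divisor above $E$, and let $r$ be its ramification index. Then $\ord_{E'}(t)>0$ and $\ord_{E'}(u_{i})\ge 0$, and the equation of $V$ gives $\ord_{E'}(z)\ge 0$. So $E'$ has a centre on $V$, and this centre lies in $G$. The Hurwitz formula at the generic point of $E'$ now gives
$$
r\bigl(a(E,Y,cD|_{Y})+1\bigr)=a(E',V,B)+1>0,
$$
as required.
\end{proof}

Lemma~\ref{lemma:singular} shows in particular that $X$ is terminal. By Lemma~\ref{lemma:global}, it is a factorial Fano variety whose class group is generated by $K_{X}$.

Assume that Theorem~\ref{theorem:main} fails for $X$, and take $\mathcal{M}\subset|dH|$ and $E$ from Theorem~\ref{theorem:Noether-Fano}. For a rational number $c$ slightly smaller than $1/d$ we have
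\begin{equation}
\label{equation:negative}
a(E,X,cD)<0\quad\text{for all }D\in\mathcal{M}.
\end{equation}
Let $Z$ be the centre of $E$. It is not a singular point of $X$, by Lemma~\ref{lemma:singular}. Lemma~\ref{lemma:standard}(a) gives
\begin{equation}
\label{equation:mult}
\mult_{p}(D)\ge 1/c>d\quad\text{for all }D\in\mathcal{M}\text{ and }p\in Z\setminus\Sing(X),
\end{equation}
so $\dim Z\le 1$ by Lemma~\ref{lemma:global}. The next lemma therefore yields a contradiction.

\begin{lemma}
\label{lemma:smooth}
The centre $Z$ is neither a smooth point of $X$ nor a curve.
\end{lemma}

\begin{proof}
If $Z$ is a smooth point, put $W=X$, $P=Z$ and $E_{W}=E$. If $Z$ is a curve, take a general $W\in|H|$ and a point $P\in W\cap Z$. On a resolution of $X$ containing $E$, the preimage of $W$ is smooth and transversal to $E$; let $E_{W}$ be a component of their intersection lying over $P$. In both cases $\dim W\ge 3$, the variety $W$ is smooth at $P$, and $E_{W}$ has centre $P$. By \eqref{equation:negative} and adjunction,
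\begin{equation}
\label{equation:negative-W}
a(E_{W},W,cD|_{W})<0
\end{equation}
for a general $D\in\mathcal{M}$.

Let $S\subset W$ be the preimage of a general plane through $\pi(P)$ in the linear space $\pi(W)$. The surface $S$ is smooth at $P$, the system $\mathcal{M}|_{S}$ has no fixed curves, and its self-intersection is $2d^{2}$. Blow up $P\in S$, and call the exceptional curve $L$. For a general $D\in\mathcal{M}$, put $\nu=\mult_{P}(D|_{S})$ and let $\Delta$ be the proper transform of $D|_{S}$. We claim that
$$
\nu+\mult_{Q}(\Delta)\le 2d\quad\text{for every }Q\in L.
$$
If $Q$ is a base point of the proper transform of $\mathcal{M}|_{S}$, then intersecting two general members gives $\nu^{2}+\mult_{Q}(\Delta)^{2}\le 2d^{2}$, which implies the claim. At any other point $\mult_{Q}(\Delta)\le 1$ by Bertini's theorem, while $\nu^{2}\le 2d^{2}$ gives $\nu\le 2d-1$.

The log pull-back of $cD|_{S}$ is $c\Delta+(c\nu-1)L$. It is effective by \eqref{equation:mult}, and its multiplicity at each point of $L$ is at most $2cd-1<1$. By Lemma~\ref{lemma:standard}(a), the pair $(S,cD|_{S})$ is klt near $P$.

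Near $P$, join $S$ to $W$ by a chain of smooth subvarieties, each a divisor in the next. The chain has at least one step, since $\dim W\ge 3$. Theorem~\ref{theorem:adjunction}(a) with $\kappa=0$ carries the klt property up the chain. At the last step Theorem~\ref{theorem:adjunction}(b) gives $a(E_{W},W,cD|_{W})>0$, contrary to \eqref{equation:negative-W}.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\end{document}
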